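\documentclass[twocolumn,aps,prb]{revtex4}
\usepackage{amsmath}
\newcommand{\ep}{\varepsilon}
\newcommand{\te}{\tilde{\varepsilon}}
\newcommand{\ed}{\varepsilon_d}
\newcommand{\ta}{\tilde{a}}

\begin{document}

\title{Initial slip and aging in the presence of extended defects:\\
a regular double expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the critical relaxation of the $O(n)$ model with parallel quenched
defects of dimension $\ed$ in $d=4-\ep$ dimensions. We show that its
renormalization-group functions can be chosen analytic in $\ep$ and $\ed$ to all
orders. The published two-loop initial slip exponents $\theta$ and $\theta'$ are
incompatible with this property. We recalculate them and obtain the correct
two-loop expressions, as well as the correct scaling relation between them. For
the Ising model with extended defects, where only the terms of order $\sqrt{\ep}$
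were known, we find the fixed point and the exponents to the next order, with
$\theta'=0.08683\,\ep+0.01049\,\ed$. We also calculate the limiting
fluctuation-dissipation ratio to two loops for all $n\ge1$. This goes one order
beyond the known result even for pointlike defects.
\end{abstract}

\maketitle

\section{Introduction}

A system quenched from a high temperature to its critical point keeps a universal
memory of the quench. Janssen, Schaub, and Schmittmann\cite{jss} showed that the
response at time $t$ to a field applied at time $s\ll t$ varies as $s^{-\theta}$,
and that a small initial order parameter grows as $t^{\theta'}$. The initial slip
exponents $\theta$ and $\theta'$ require a renormalization that is absent in
equilibrium. The same regime has a universal amplitude ratio, the limiting
fluctuation-dissipation ratio $X^\infty$,\cite{gl} which is known to two loops for
the pure $O(n)$ model with relaxational dynamics.\cite{cg-pure}

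Quenched disorder can change all three quantities. For pointlike defects the
exponents were found to one loop by Kissner\cite{kissner} and to two loops by
Oerding and Janssen.\cite{oj} The ratio $X^\infty$ was found to one loop by
Calabrese and Gambassi,\cite{cg-dil} who pointed out the need for a two-loop
calculation, and by Schehr and Paul.\cite{sp} Chen and Li\cite{chen} studied the
slip exponents and the ratio for isotropically correlated disorder, which we do
not consider.

Parallel dislocations and planar faults are described by the model of
Dorogovtsev,\cite{dor} in which the defects extend along $\ed$ directions. Its
equilibrium behavior is known to two loops in the double expansion in $\ep=4-d$
and $\te=\ep+\ed$.\cite{bc,prud,lp,blav,sd} The relaxation after a quench was
analyzed by Fedorenko,\cite{fed} whose work is the closest to ours and, to our
knowledge, has not been superseded. It gives $\theta$ and $\theta'$ to second
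order for $n>1$. For $n=1$ the expansion is in $\sqrt{\ep}$, and only its first
term is given. The next term requires three-loop $\beta$ functions, whereas even
the most recent study of the model stops at two loops.\cite{sd}

The series of Ref.~\onlinecite{fed} contain terms proportional to $\ep^3/\te$.
The ratio $\ep/\te$ also occurs in the minimally subtracted renormalization-group
(RG) functions. Prudnikov\cite{prud} observed that it drops out of the two-loop
equilibrium exponents and conjectured that it does so at all orders. In
Ref.~\onlinecite{fed} this cancellation was regarded as accidental.

Here we show that the cancellation is general, so that the $\ep^3/\te$ terms must
be spurious. A direct calculation confirms this and gives the correct two-loop
exponents, which differ from the published ones for $\ed\neq0$. The same
calculation gives $X^\infty$ to two loops. The general argument also reduces the
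three-loop information needed for $n=1$ to known results for pointlike defects,
which allows us to advance the Ising expansion by one order.

Section~\ref{sec2} defines the model and the observables. In Sec.~\ref{sec3} we
construct a regular renormalization scheme and carry out the two-loop calculation.
Section~\ref{sec4} contains the scaling relations, the fixed points, and the
expansions of $\theta$, $\theta'$, and $X^\infty$. The last section summarizes the
results and their limitations.

\section{The model}
\label{sec2}

The Hamiltonian of the $n$-component order parameter is\cite{dor,lp}
\begin{align}
\mathcal{H}=\int d^dx\Big\{&\frac12\big[(\tau+V)\phi^2
+\alpha^2(\nabla_\parallel\phi)^2+(\nabla_\perp\phi)^2\big]\notag\\
&+\frac{g\alpha^{\ed}}{4!}(\phi^2)^2\Big\}. \label{H}
\end{align}
The Gaussian potential $V$ depends only on the $\tilde d=d-\ed=4-\te$ transverse
coordinates. It has zero mean and covariance
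$\langle V(\mathbf{x}_\perp)V(0)\rangle=\Delta\,\delta^{\tilde d}(\mathbf{x}_\perp)$.
The dynamics is
\begin{equation}
\partial_t\phi=-\lambda\,\frac{\delta\mathcal{H}}{\delta\phi}+\lambda h+\eta ,
\label{lang}
\end{equation}
where $h$ is an external field and $\eta$ is Gaussian white noise of strength
$2\lambda$. A bar denotes the noise average and angular brackets the disorder
average. The width of the initial distribution is irrelevant in the RG
sense,\cite{jss,fed} so we take $\phi(\mathbf{x},0)=0$.

We work at the critical point and study the zero-momentum response and
correlation functions of one component,
\begin{align}
R(t,s)&=\int d^dx\,\frac{\delta\langle\overline{\phi(\mathbf{x},t)}\rangle}
{\delta h(0,s)},\notag\\
C(t,s)&=\int d^dx\,\langle\overline{\phi(\mathbf{x},t)\phi(0,s)}\rangle .
\end{align}
An infinitesimal initial order parameter acts as a field pulse at $t=0$, so that
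$m(t)\propto R(t,0)$. We define
\begin{align}
&\theta=-\lim_{t\to\infty}s\,\partial_s\ln R(t,s),\qquad
\theta'=t\,\partial_t\ln R(t,0),\notag\\
&\Lambda\equiv\frac1{2X^\infty}-1
=\lim_{t\to\infty}\frac{\partial_sC(t,s)}{2R(t,s)}-1 . \label{def}
\end{align}
Field renormalization factors cancel in these quantities. At a fixed point (FP)
they are independent of time and take their universal values.

The model is renormalized multiplicatively.\cite{bc,lp,fed} With $\tilde\phi$ the
response field, $\tilde\phi_0$ its value at $t=0$, and a subscript $b$ on bare
quantities, we write
\begin{align}
&\phi_b=Z_s^{1/2}\phi,\quad \tilde\phi_b=Z_{\tilde s}^{1/2}\tilde\phi,\quad
\tilde\phi_{0b}=(Z_{\tilde s}Z_0)^{1/2}\tilde\phi_0,\notag\\
&\lambda_b=Z_\lambda\lambda,\quad\alpha_b=Z_\alpha\alpha,\quad
\tau_b=Z_\tau\tau,\notag\\
&g_b=\mu^{\ep}Z_g\,g,\quad\Delta_b=\mu^{\te}Z_\Delta\Delta, \label{Z}
\end{align}
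where $Z_\lambda=(Z_s/Z_{\tilde s})^{1/2}$ and $\mu$ is a momentum scale. We use
dimensional regularization, and all statements below hold order by order in
perturbation theory. Factors $2(4\pi)^{-d/2}$ and $2(4\pi)^{-\tilde d/2}$ are
absorbed into $g$ and $\Delta$, respectively, and we abbreviate
\begin{equation}
N=\frac{n+2}{6},\qquad \kappa=\sqrt3\,\ln(2+\sqrt3)=2.281038 .
\end{equation}

\section{Renormalization}
\label{sec3}

We first show that the RG functions can be chosen analytic at $\ep=\te=0$. The
argument applies the standard convergence theorem for subtracted Feynman
integrals\cite{conv} to a theory with two regulators.

Write every propagator as an integral of exponentials and integrate over the loop
momenta. The dimensions then enter the integrand only through
$U_\perp^{-\tilde d/2}U_\parallel^{-\ed/2}$. Here $U_\perp$ is the usual
determinant of the graph. The determinant $U_\parallel$ belongs to the graph with
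its disorder lines deleted, since these carry no longitudinal momentum. The
integrand is thus an entire function of $\ep$ and $\te$. Consider a subgraph with
$L$ loops, of which $L_\parallel$ survive the deletion. Its degree of divergence
is that of the four-dimensional pointlike theory minus
$L_\parallel\ep+(L-L_\parallel)\te$.

Now fix the factors (\ref{Z}) by normalization conditions at nonzero mass $\mu$.
The renormalized functions are then Taylor-subtracted integrals in which all
degrees of divergence are at most $-1$ at $\ep=\te=0$. At any given order the
degrees stay negative in a complex neighborhood of this point. The integrals
converge locally uniformly there, and so are analytic in both variables. The
Callan-Symanzik equations express the RG functions through such integrals, so
their coefficients are analytic too.

At zero longitudinal momenta the bare functions depend on $\alpha_b$ only through
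powers of $\alpha_b^{\ed}$. For $\ed=0$ these factors and $U_\parallel$ disappear,
$Z_\alpha$ decouples, and we obtain a renormalization of the model with pointlike
defects. It is related to the minimal subtraction (MS) scheme of that model by a
finite renormalization whose coefficients are analytic in $\ep$. We apply this
same finite renormalization for every $\ed$. In the resulting \emph{regular
scheme}, each coefficient of an RG function equals its pointlike MS value plus
$\ed$ times an analytic function.

The terms linear in $\ed$ are easy to find at one loop. There each $Z$ has the
form $1+A\,g/\ep+A'\Delta/\te$ with analytic $A$ and $A'$. On the line $\ed=0$,
$A'$ has its MS value. On the line $\te=0$ it is the residue of a pole, which no
finite renormalization can change. Its values on these two lines determine $A'$ up
to $O(\te\ed)$. In the same way, $A$ is determined up to $O(\ep\ed)$.

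The one-loop disorder correction to the inverse response function has the pole
part $(\Delta/\te)(-i\omega/\lambda+\tau+\alpha^2q_\parallel^2)$. The one-loop
vertex corrections are ordinary logarithmic integrals in $d$ or $\tilde d$
dimensions, with the same residues as for pointlike defects. Hence $Z_s=1$ and
\begin{align}
&Z_\lambda=1+\frac{\Delta}{\te},\quad Z_\alpha=1-\frac{\Delta}{2\te},\quad
Z_\tau=1+\frac{Ng}{\ep}-\frac{\Delta}{\te},\notag\\
&Z_gZ_\alpha^{\ed}=1+\frac{(n+8)g}{6\ep}-\frac{6\Delta}{\te},\notag\\
&Z_\Delta=1+\frac{2Ng}{\ep}-\frac{4\Delta}{\te}. \label{Z1}
\end{align}
The only term linear in $\ed$ comes from $Z_\alpha^{\ed}$. The functions
$\beta_g=\mu\partial_\mu g$ and $\beta_\Delta=\mu\partial_\mu\Delta$, taken at
fixed bare parameters, are therefore
\begin{align}
\beta_g/g&=-\ep+\frac{n+8}{6}g-6\Delta+\frac{\ed}{2}\Delta+Q_g+T_g+\dots,\notag\\
\beta_\Delta/\Delta&=-\te+2Ng-4\Delta+Q_\Delta+T_\Delta+\dots \label{beta}
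\end{align}
Here $Q$ and $T$ are the two- and three-loop MS terms for \emph{pointlike}
defects. With $u$ standing for either coupling, the omitted terms are of order
$u^4$, $\ed u^2$, $\ep\ed u$, and $\te\ed u$. The two-loop terms are (see, e.g.,
Ref.~\onlinecite{sd} at $\ed=0$)
\begin{align}
Q_g&=-\frac{3n+14}{12}g^2+\frac{11n+58}{6}g\Delta-\frac{41}{2}\Delta^2,\notag\\
Q_\Delta&=-\frac56Ng^2+11Ng\Delta-\frac{21}{2}\Delta^2 . \label{Q}
\end{align}
We need the three-loop terms only for $n=1$. They were obtained in
Ref.~\onlinecite{ksf} and are listed in Ref.~\onlinecite{sas}, whose couplings
$(u,v)$ are our $(-3\Delta/2,\,g/2)$. With $\zeta_3=\zeta(3)$,
\begin{align}
T_g={}&(\tfrac{145}{64}+\tfrac32\zeta_3)g^3
-(\tfrac{393}{16}+18\zeta_3)g^2\Delta\notag\\
&+(\tfrac{2925}{32}+72\zeta_3)g\Delta^2-(\tfrac{821}{8}+84\zeta_3)\Delta^3,\notag\\
T_\Delta={}&\tfrac78g^3-(\tfrac{321}{32}+3\zeta_3)g^2\Delta\notag\\
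&+(\tfrac{659}{16}+24\zeta_3)g\Delta^2-(\tfrac{185}{4}+33\zeta_3)\Delta^3 .
\label{T}
\end{align}
To second order the transverse static exponents likewise keep their pointlike
form,
\begin{align}
\eta_\perp&=\frac{N}{12}g^2-\frac N2g\Delta+\frac14\Delta^2,\notag\\
2-\nu_\perp^{-1}&=Ng-\Delta-5\eta_\perp . \label{static}
\end{align}

No two-loop integral with extended defects has been used, so these results can be
tested against the direct calculations. Put $r=\ed/\te$ and
$g_{\rm MS}=g\exp(r\Delta/2)$. This substitution removes the term $\ed\Delta/2$
from Eq.~(\ref{beta}). It adds $r[(n-4)g\Delta/12-2\Delta^2]$ to $Q_g$,
$-rNg\Delta$ to $Q_\Delta$, and $-rNg\Delta/2$ to $2-\nu_\perp^{-1}$. These are
exactly the $r$-dependent terms of the two-loop MS functions, Eqs.~(4.1), (4.2),
and (4.5) of Ref.~\onlinecite{sd} with $u=g_{\rm MS}$, $v=-3\Delta$, $y=0$. The
ratio $\ep/\te$ in those functions thus comes from a singular choice of the
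coupling.

We turn to the quantities (\ref{def}). Their terms without disorder are known, and
those without $g$ follow from a simple argument given below. Only the terms of
order $g\Delta$ require a calculation, which we do directly for arbitrary $\ep$
and $\te$. We rescale $\mathbf{x}_\parallel$, $\phi$, and $t$ so that
$\alpha_b=\lambda_b=1$. The couplings are bare until Eq.~(\ref{subs}).

To first order in $g$ the only self-energy in a given sample is the tadpole. The
two-point functions are then those of the linear equation
$\partial_t\phi=(\nabla^2-W)\phi+\eta$, where $W$ is $V$ plus the tadpole. The
equal-time correlator at $g=0$ is the integral of the heat kernel
$e^{\sigma(\nabla^2-V)}$ over $0<\sigma<2t$. With $a=\ep/2$ and $\ta=\te/2$, this
gives
\begin{equation}
W(\mathbf{x},t)=V+\frac{Ng}{2}\int_0^{2t}d\sigma\,\sigma^{a-2}
K(\mathbf{x},\sigma),
\end{equation}
where $K$ is the diagonal of the heat kernel divided by its value at $V=0$. We
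write $\int_k$ for the transverse momentum integral along a disorder line,
including its factor $\Delta$, so that
\begin{equation}
\int_k e^{-k^2\rho}=\frac\Delta2\rho^{\ta-2},\qquad
\int_k\frac{e^{-k^2\rho}}{k^2}=\frac{\Delta\,\rho^{\ta-1}}{2(1-\ta)} .
\end{equation}

The function $K$ is the average of $\exp(-\int V)$ over closed Brownian paths of
duration $\sigma$. Let $F_k=\int_0^1d\xi\,e^{-\sigma k^2\xi(1-\xi)}$. The Fourier
transform of the first-order term of $K$ is $-\sigma F_kV_k$, and the mean of its
second-order term is $\frac12\sigma^2\int_kF_k$. The mean of $W$ is therefore
\begin{align}
-t\langle W\rangle={}&\frac{Ng}{4}\,\frac{(2t)^a}{1-a}\notag\\
&+\frac{Ng\Delta}{16}\,\frac{(2t)^{a+\ta}B(\ta-1,\ta-1)}{1-a-\ta}, \label{Wbar}
\end{align}
where $B$ is the Euler beta function. The fluctuating part of $W$ is $V_kw_k(t)$,
with
\begin{equation}
w_k(t)=1-\frac{Ng}{2}\,2^a\int_0^tdy\,y^{a-1}\int_0^1d\xi\,e^{-byk^2}
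\label{w}
\end{equation}
and $b=2\xi(1-\xi)$.

Let $\psi(\mathbf{x};t,t')$ be the response of the total order parameter at time
$t$ to a field at $(\mathbf{x},t')$ in a given sample. Then
$R=\langle\psi\rangle$ and, for $t>s$,
\begin{equation}
C(t,s)=2\int_0^sdt'\,\Psi,\quad
\Psi=\langle\psi(\mathbf{x};t,t')\psi(\mathbf{x};s,t')\rangle . \label{CPsi}
\end{equation}
The uniform potential $\langle W\rangle$ factors out of $\psi$. Expanding to
second order in the fluctuating part, we obtain
\begin{align}
\ln R(t,s)={}&-\int_s^tdt_1\langle W(t_1)\rangle
+\int_s^tdt_1\int_s^{t_1}dt_2\notag\\
&\times\int_ke^{-k^2(t_1-t_2)}w_k(t_1)w_k(t_2), \label{lnR}\\
\ln\Psi={}&\ln[R(t,t')R(s,t')]+\int_{t'}^tdt_1\int_{t'}^sdt_2\notag\\
&\times\int_ke^{-k^2(t_1+t_2-2t')}w_k(t_1)w_k(t_2). \label{lnPsi}
\end{align}
Equation~(\ref{CPsi}) gives
\begin{equation}
\Lambda=\lim_{t\to\infty}\int_0^sdt'\,\frac{\Psi}{R(t,s)}\,\partial_s\ln\Psi .
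\label{Lam}
\end{equation}

Consider first $g=0$. The response then depends only on $t-s$, and the symmetry
and semigroup property of the heat kernel give $\Psi=R(t+s-2t')$. As $t\to\infty$,
$\Psi/R(t,s)\to1$ and $\partial_s\ln\Psi\to0$ at every order in $\Delta$. Thus
$\theta$ and $\Lambda$ contain no terms made of $\Delta$ alone. Moreover,
$\Psi/R-1$ and $\partial_s\ln\Psi$ are both $O(g)$. To first order in $g$ we may
therefore replace $\Psi/R$ by 1 in Eq.~(\ref{Lam}).

We now differentiate Eqs.~(\ref{lnR}) and (\ref{lnPsi}), set the remaining
external time to 1, and integrate by parts over $t_1$ or $t_2$. For example, the
part of $\partial_s\ln\Psi$ that contains $w_k$ is
\begin{align}
\int_k\frac{w_k(1)}{k^2}\Big[w_k(1)&-\int_{t'}^1dy\,\dot w_k(y)e^{-k^2(1-y)}\notag\\
&+\int_{t'}^\infty dy\,\dot w_k(y)e^{-k^2(1+y-2t')}\Big],
\end{align}
where the two boundary terms at $y=t'$ have canceled. The integral $\int_kk^{-2}$
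is a shift of the critical temperature and vanishes in dimensional regularization.
All terms of order $g\Delta$, apart from the one in Eq.~(\ref{Wbar}), are then
integrals of a single function $D$. It is defined by
$\int_k\dot w_k(y)e^{-k^2\rho}/k^2=-\frac14Ng\Delta\,D(y,\rho)$, that is,
\begin{equation}
D(y,\rho)=\frac{2^ay^{a-1}}{1-\ta}\int_0^1d\xi\,(\rho+by)^{\ta-1}.
\end{equation}
With $\vartheta=Ng\,2^a/[4(1-a)]$, the terms of order $g$, $\Delta$, and $g\Delta$
are
\begin{align}
\theta&=\vartheta+\frac{Ng\Delta}{4}(I_1+I_2+I_3),\notag\\
\theta'&=\vartheta-\frac{\Delta}{2(1-\ta)}
+\frac{Ng\Delta}{4}(I_1+I_2+I_4+I_5),\notag\\
\Lambda&=\vartheta+\frac{Ng\Delta}{4}(I_1+I_2+I_6). \label{bare}
\end{align}
The integrals $I_1,\dots,I_5$ are given in Table~\ref{tab1}, and
\begin{align}
I_6=\int_0^1dt'\Big[&\int_{t'}^1dy\,D(y,1-y)\notag\\
&-\int_{t'}^\infty dy\,D(y,1+y-2t')\Big]. \label{I6}
\end{align}

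\begin{table}[tbp]
\caption{Two-loop integrals in Eq.~(\ref{bare}), up to analytic terms that vanish
at $a=\ta=0$. The pole parts are $P=2^a/[(1-a)\ta]$ and $P'=1/[(1-\ta)a]$.}
\label{tab1}
\begin{ruledtabular}
\begin{tabular}{lll}
 & Definition & Value\\ \hline
$I_1$ & $2^{a+\ta}B(\ta-1,\ta-1)/[4(1-a-\ta)]$ & $P+\ln2$\\
$I_2$ & $-2\int_0^1dy\,D(y,0)$ & $2P+4+2\ln2$\\
$I_3$ & $-\int_1^\infty dy\,D(y,y-1)$ & $\ln2-\kappa$\\
$I_4$ & $\int_0^1dy\,D(y,1)$ & $P'+2+\ln2-\kappa$\\
$I_5$ & $\int_0^1dy\,D(y,1-y)$ & $P'+2$\\
\end{tabular}
\end{ruledtabular}
\end{table}

The first two values in the table follow from
\begin{align}
&B(\ta-1,\ta-1)=\frac{4(1-2\ta)}{\ta(1-\ta)}\,[1+O(\ta^2)],\notag\\
&I_2=\frac{2^{a+\ta}B(\ta,\ta)}{(1-\ta)(1-a-\ta)} .
\end{align}
For $a,\ta\to0$, the integrals of $y^{a-1}(\rho+by)^{\ta-1}$ over $y$ in $I_3$,
$I_4$, and $I_5$ are $\ln[(1+b)/b]$, $1/a-\ln(1+b)$, and $1/a-\ln b$,
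respectively. One then uses
\begin{equation}
\int_0^1d\xi\,\ln b=\ln2-2,\quad\int_0^1d\xi\,\ln(1+b)=\kappa-2 .
\end{equation}

The integral $I_6$ converges at $a=\ta=0$, and we call its value $j$. In its first
term we integrate over $t'$ first. In the second we put $y=t'/v$ and then
integrate over $t'$. This gives
\begin{equation}
j=\int_0^1d\xi\left[\frac{-\ln b}{1-b}
-\int_0^1dv\,\frac{\ln[(1+b-v)/v]}{1+b-2v}\right].
\end{equation}
The substitution $p=1-2v/(1+b)$ turns the inner integral into
$\pi^2/8+\int_0^{p_0}dp\,p^{-1}\,\mathrm{artanh}\,p$, where $p_0=(1-b)/(1+b)$.
Writing $b=(1-y^2)/2$ and integrating by parts in $y$, we find
\begin{align}
j&=-\frac{\pi^2}{4}+\int_0^1dy\left(\frac1{1+y^2}+\frac3{3-y^2}\right)
\ln\frac{2}{1-y^2}\notag\\
&=0.047097 . \label{j}
\end{align}
The first fraction contributes Catalan's constant, $0.915966$. The second
contributes $\sum_{k\ge0}3^{-k}(2O_k-\ln2)/(2k+1)=1.598533$, where
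$O_k=1+\frac13+\dots+\frac1{2k+1}$.

It remains to renormalize Eq.~(\ref{bare}). At a general time its couplings are
$g_b(\lambda_bt)^a$ and $\Delta_b(\lambda_bt)^{\ta}$. Choosing $\mu^2\lambda t=1$
and using Eq.~(\ref{Z1}), we substitute
\begin{align}
g&\to g\left[1+\frac{(n+8)g}{12a}-\frac{3\Delta}{\ta}+\frac\Delta2\right],\notag\\
\Delta&\to\Delta\left[1+\frac{Ng}{a}-\frac{2\Delta}{\ta}+\frac\Delta2\right].
\label{subs}
\end{align}
In the first line, the term $\ed\Delta/2\te$ from $Z_\alpha$ and the term
$\ep\Delta/2\te$ from $Z_\lambda$ have added up to $\Delta/2$. The poles cancel
$3P$ and $2P'$ in Eq.~(\ref{bare}) exactly. No ratio $\ep/\te$ remains, in
agreement with the general argument.

Next we expand the one-loop terms, using $\vartheta\simeq\frac14Ng[1+(1+\ln2)a]$.
At any FP, Eq.~(\ref{beta}) allows the replacements
\begin{equation}
ga\to\frac{n+8}{12}g^2-3g\Delta,\qquad\Delta\ta\to Ng\Delta-2\Delta^2 .
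\end{equation}
Together with Eq.~(\ref{subs}), this adds $\frac12-3(1+\ln2)$ to each of the three
sums of finite parts in Eq.~(\ref{bare}), and a further $-2$ to the sum for
$\theta'$. The $g\Delta$ terms are now determined.

The $g^2$ terms are fixed by the pure FP,
$g^*=\frac{6\ep}{n+8}[1+\frac{3(3n+14)}{(n+8)^2}\ep]$, at which\cite{jss,cg-pure}
\begin{align}
\theta={}&\frac{(n+2)\ep}{4(n+8)}\left[1+\frac{6\ep}{n+8}
\left(\frac{n+3}{n+8}+\ln2\right)\right],\notag\\
\theta'={}&\theta-\frac{3(n+2)\ep^2}{2(n+8)^2}\ln\frac43,\notag\\
\Lambda={}&\frac{(n+2)\ep}{4(n+8)}+\frac{(n+2)\ep^2}{(n+8)^2}\notag\\
&\times\left[\frac{n+2}{8}+\frac{3(3n+14)}{4(n+8)}+c\right].
\end{align}
The constant $c\simeq-0.0415$ is given in closed form in Eq.~(4.11) of
Ref.~\onlinecite{cg-pure}.

The $\Delta^2$ term of $\theta'$ is fixed by the FP with $g=0$, at which
$\te=-4\Delta-21\Delta^2/2$. Here $R(t)$ is the disorder average of a Brownian
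path integral in $\tilde d$ dimensions. As is well known, this is the partition
function of the Edwards polymer model with excluded volume proportional to
$-\Delta$. Hence $\theta'=\gamma-1=\te/8+13\te^2/256$, where $\gamma$ is the
susceptibility exponent of self-avoiding walks.\cite{poly} In terms of the
coupling, $\theta'=-\Delta/2-\Delta^2/2$.

Collecting all terms, we obtain the two-loop results
\begin{widetext}
\begin{align}
\theta&=\frac{Ng}{4}\left[1+\left(\ln2-\frac12\right)g
+\left(\frac32+\ln2-\kappa\right)\Delta\right], \label{th}\\
\theta'&=\frac{Ng}{4}\left[1+\left(\ln\frac32-\frac12\right)g
+\left(\frac72+\ln2-\kappa\right)\Delta\right]
-\frac\Delta2-\frac{\Delta^2}{2}, \label{thp}\\
\frac{1}{2X^\infty}&=1+\frac{Ng}{4}\left[1+\left(\frac N2+\frac{2c}{3}\right)g
+\left(\frac32+j\right)\Delta\right], \label{X}
\end{align}
\end{widetext}
to be evaluated at a zero of the $\beta$ functions (\ref{beta}).

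\section{Scaling and critical exponents}
\label{sec4}

We begin with the relation between $\theta$ and $\theta'$. The constant $\alpha$
is removed from the model by rescaling $\mathbf{x}_\parallel$ by $\alpha$ and each
field by $\alpha^{-\ed/2}$. A Green function of $M$ fields in position space is
therefore $\alpha^{-M\ed/2}$ times a function of $\mathbf{x}_\parallel/\alpha$.
Under a change of momentum scale by $l$, $\alpha$ flows at a FP as $l^{1-\zeta}$,
where $\zeta=\nu_\parallel/\nu_\perp=1+\Delta/2+\dots$ by Eq.~(\ref{Z1}). The
prefactor thus replaces $d$ by $d_{\rm eff}=\tilde d+\zeta\ed$ in the scaling
dimension of every field. The volume element scales with $d_{\rm eff}$ too, so
$d_{\rm eff}$ cancels from $R$. Consequently $R(t,s)$ is homogeneous of degree
$(2-\eta_\perp-z_\perp)/z_\perp$ in the two times, where $z_\perp$ is the
transverse dynamic exponent. The short-time expansion
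$R(t,s)\propto s^{-\theta}R(t,0)$ then gives
\begin{equation}
\theta'=\theta+\frac{2-\eta_\perp-z_\perp}{z_\perp}. \label{rel}
\end{equation}

The relation in Ref.~\onlinecite{fed} has an additional term
$\ed(\zeta-1)/z_\perp$. The case $g=0$ shows independently that this term cannot
be present. There a uniform initial order parameter remains independent of
$\mathbf{x}_\parallel$. At fixed $\tilde d$, none of the exponents in
Eq.~(\ref{rel}) can then depend on $\ed$, although $\zeta\ne1$.

We now consider the random FP, whose stability is discussed in
Refs.~\onlinecite{bc} and \onlinecite{lp}. The Jacobian of
$(\beta_g/g,\beta_\Delta/\Delta)$ with respect to $(g,\Delta)$ at the origin is
$4(n-1)/3$. For $n>1$ the implicit function theorem makes $g^*$ and $\Delta^*$
formal power series in $\ep$ and $\te$. The same then holds for the exponents
$\theta$, $\theta'$, $\eta_\perp$, $\nu_\perp$, $z_\perp$, and $\zeta$, so the
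ratio $\ep/\te$ is absent from them \emph{at all orders}. This is the conjecture
of Ref.~\onlinecite{prud}.

It is convenient to use the FP condition $2\beta_g/g-3\beta_\Delta/\Delta=0$,
which reads
\begin{align}
&\tfrac23(n-1)g=3\te-2\ep+S(g,\Delta)+2T_g-3T_\Delta+\dots,\notag\\
&S=\ed\Delta-\frac{n+18}{12}g^2+\frac{50-11n}{6}g\Delta-\frac{19}{2}\Delta^2 .
\label{comb}
\end{align}
For $n>1$ we find $g^*=g_1+g_2+\dots$ and $\Delta^*=\Delta_1+\dots$, with
\begin{align}
&g_1=\frac{3(3\te-2\ep)}{2(n-1)},\qquad
g_2=\frac{3S(g_1,\Delta_1)}{2(n-1)},\notag\\
&\Delta_1=\frac{(n+8)\te-2(n+2)\ep}{8(n-1)}. \label{fp}
\end{align}
Equations (\ref{th}), (\ref{X}), and (\ref{fp}) give $\theta$ and $X^\infty$ to
second order. In Eq.~(\ref{thp}) the linear terms equal $(\te-Q_\Delta)/8$ at the
FP, so that
\begin{align}
\theta'={}&\frac{\te}{8}+\frac{13}{16}\Delta_1^2
-\frac{n+2}{24}(2+\kappa-\ln2)\,g_1\Delta_1\notag\\
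&+\frac{n+2}{24}\left(\ln\frac32-\frac1{12}\right)g_1^2 . \label{thp2}
\end{align}
The coefficients for the XY and Heisenberg models are listed in Table~\ref{tab2}.

\begin{table}[tbp]
\caption{Coefficients of the double expansions of $\theta$, $\theta'$, and
$\Lambda=(2X^\infty)^{-1}-1$ at the random FP.}
\label{tab2}
\begin{ruledtabular}
\begin{tabular}{llccccc}
$n$ & & $\te$ & $\ep$ & $\te^2$ & $\ep\te$ & $\ep^2$\\ \hline
2 & $\theta$  & $3/4$   & $-1/2$  & $-4.7040$ & $6.2517$ & $-2.1292$\\
  & $\theta'$ & $1/8$   & $0$     & $-1.0069$ & $1.4525$ & $-0.4982$\\
  & $\Lambda$ & $3/4$   & $-1/2$  & $-2.791$  & $3.497$  & $-1.143$\\
3 & $\theta$  & $15/32$ & $-5/16$ & $-1.1183$ & $1.6102$ & $-0.6090$\\
  & $\theta'$ & $1/8$   & $0$     & $-0.4325$ & $0.6707$ & $-0.2324$\\
  & $\Lambda$ & $15/32$ & $-5/16$ & $-0.385$  & $0.505$  & $-0.198$\\
\end{tabular}
\end{ruledtabular}
\end{table}

The difference from Ref.~\onlinecite{fed} can be traced completely. In terms of
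$g_{\rm MS}$, Eq.~(\ref{th}) gives for $\eta_0=-2z_\perp\theta$
\begin{align}
\eta_0=-Ng_{\rm MS}\Big[1&+\Big(\ln2-\frac12\Big)g_{\rm MS}\notag\\
&+\frac14\Big(A_0-1+\frac{2\ep}{\te}\Big)\Delta\Big],
\end{align}
where $A_0=7+4\ln2-4\kappa$. Reference~\onlinecite{fed} has $A_0+\ep/\te$ in the
last parentheses. The two expressions agree for $\te=\ep$, so a comparison with
pointlike disorder cannot distinguish them. Together with the change in
Eq.~(\ref{rel}), this implies that the published series $\theta_F$ and
$\theta_F'$ exceed ours by
\begin{align}
\theta_F-\theta&=\frac{n+2}{96}\,\frac{\ed}{\te}\,g_1\Delta_1,\notag\\
\theta_F'-\theta'&=\frac{n+2}{96}\,\frac{\ed}{\te}\,g_1\Delta_1
+\frac{\ed\Delta_1}{4}.
\end{align}
Adding these terms to Table~\ref{tab2} reproduces the published coefficients,
including those of $\ep^3/\te$. The change is substantial. For the
three-dimensional XY model with linear defects, the second-order term of $\theta'$
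is $-1.62$ instead of $-1.06$.

For $n=1$ the left-hand side of Eq.~(\ref{comb}) vanishes, and the couplings are
of order
\begin{equation}
x=\sqrt{6(\ep+3\ed)/53}.
\end{equation}
We count $\ep$ and $\ed$ as $O(x^2)$. The terms omitted from Eq.~(\ref{beta}) are
then $O(x^4)$, so that equation determines the FP through order $x^2$. At leading
order $g^*=4\Delta^*=4x$, as is known.\cite{lp,fed,sd} On the line $g=4\Delta$ we
have
\begin{align}
&Q_\Delta=\tfrac{29}{6}\Delta^2,\qquad
S=\ed\Delta-\tfrac{53}{6}\Delta^2,\qquad
\partial_gS=-\tfrac{37}{6}\Delta,\notag\\
&2T_g-3T_\Delta=-(12+21\zeta_3)\Delta^3 .
\end{align}
Since $\te=53x^2/6-2\ed$, the condition $\beta_\Delta=0$ gives
\begin{equation}
g^*=4\Delta^*+4x^2-2\ed+O(x^3). \label{g1}
\end{equation}
With $\Delta^*=x+\Delta_2+\dots$, the terms of order $x^3$ in Eq.~(\ref{comb})
give
\begin{equation}
\tfrac{53}{3}\Delta_2=\ed-\tfrac{37}{6}(4x^2-2\ed)-(12+21\zeta_3)x^2 ,
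\end{equation}
and therefore
\begin{equation}
\Delta^*=x+\frac{40}{53}\ed-c_1x^2+O(x^3),\quad
c_1=\frac{110+63\zeta_3}{53}. \label{D1}
\end{equation}
Substituting into Eqs.~(\ref{th})--(\ref{X}), we obtain, up to $O(x^3)$,
\begin{widetext}
\begin{align}
\theta&=\frac x2+\frac{27}{212}\ed
+\frac12\left(\frac12+5\ln2-\kappa-c_1\right)x^2
=\frac x2-0.10300\,\ep-0.18164\,\ed, \label{I-th}\\
\theta'&=-\frac{\ed}{4}
+\left(\frac34+2\ln3-\frac32\ln2-\frac\kappa2\right)x^2
=0.08683\,\ep+0.01049\,\ed, \label{I-thp}\\
\frac1{2X^\infty}&=1+\frac x2+\frac{27}{212}\ed
+\frac12\left(\frac72+\frac{8c}{3}+j-c_1\right)x^2
=1+\frac x2-0.0038\,\ep+0.1158\,\ed . \label{I-X}
\end{align}
\end{widetext}
The term of order $x$ cancels in $\theta'$, so Eq.~(\ref{I-thp}) is the first
nonvanishing term of this exponent. Equations (\ref{static}) and (\ref{rel}) also
give the equilibrium exponents to the new order:
\begin{align}
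\nu_\perp^{-1}&=2-x+\tfrac{13}{53}\ed+\left(c_1-\tfrac{29}{12}\right)x^2,\notag\\
z_\perp&=2+x+\tfrac{40}{53}\ed
-\left(c_1+\tfrac5{12}-4\ln\tfrac43\right)x^2 . \label{I-eq}
\end{align}

The pointlike limit provides several checks. At $\ed=0$, Eqs.~(\ref{g1}),
(\ref{D1}), and the exponent $\nu_\perp$ agree with Ref.~\onlinecite{sas}.
Equation~(\ref{I-thp}) reproduces the value $\theta'=0.0868\,\ep$ of Oerding and
Janssen.\cite{oj} Equation~(\ref{I-eq}) gives
$z=2+0.336\sqrt{\ep}\,(1-0.932\sqrt{\ep})$, as found in Ref.~\onlinecite{jos}.
Neither of the last two results was used in our derivation. Together they test the
sums of integrals that enter $\theta'$ and $\theta$.

For pointlike defects, Eq.~(\ref{I-X}) extends the one-loop result
$X^\infty=\frac12-\frac x4$ of Ref.~\onlinecite{cg-dil}, which gives $0.416$ in
$d=3$. Summing Eq.~(\ref{I-X}) as written gives $X^\infty=0.429$, and expanding
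$X^\infty$ itself to order $\ep$ gives $0.432$. The two-loop estimate for the pure
Ising model is $0.429(6)$.\cite{cg-pure} At this order, pointlike disorder
therefore leaves $X^\infty$ almost unchanged, whereas a small $\ed>0$ lowers it.
The exponent $\theta'$ depends only weakly on $\ed$. In $d=3$, Eq.~(\ref{I-thp})
extrapolates to $0.097$ for $\ed=1$ and $0.108$ for $\ed=2$, in place of the
values $0.140$ and $0.331$ of Ref.~\onlinecite{fed}.

Finally, Eqs.~(\ref{static}) and (\ref{th})--(\ref{rel}) contain neither $\ep$ nor
$\ed$ explicitly. We can therefore eliminate the couplings in favor of
$\delta_\nu=2-\nu_\perp^{-1}$ and
\begin{equation}
\delta_z=z_\perp-2=\Delta+\frac54\Delta^2-\frac N2g\Delta
+\frac{N}{12}\Big(6\ln\frac43-1\Big)g^2 .
\end{equation}
Up to cubic terms in $\delta_\nu$ and $\delta_z$, the result is
\begin{align}
\theta'={}&\frac{\delta_\nu-\delta_z}{4}
+\frac{3\ln3-1}{4(n+2)}(\delta_\nu+\delta_z)^2+\frac{\delta_z^2}{8}\notag\\
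&-\frac14\Big(\kappa-\ln2-\frac12\Big)\delta_z(\delta_\nu+\delta_z). \label{univ}
\end{align}
This relation has no singularity at $n=1$. It has the same form for the pure
system and for pointlike and extended defects.

\section{Conclusions}

The double expansion for systems with extended defects is regular, and the ratio
of its two small parameters appears only through the minimal subtraction scheme.
We have obtained the two-loop initial slip exponents, Eqs.~(\ref{th}) and
(\ref{thp}), and the scaling relation (\ref{rel}). They replace those of
Ref.~\onlinecite{fed} for $\ed\ne0$. For the Ising model we have extended the
expansion by one order, Eqs.~(\ref{I-th})--(\ref{I-eq}). We have also found the
two-loop fluctuation-dissipation ratio (\ref{X}) for pointlike and extended
defects.

For $n>1$ the exponents have been corrected, but their loop order has not been
raised. At $\ep=\ed=1$ the second-order terms in Table~\ref{tab2} are comparable
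to or larger than the first-order ones, so we do not quote resummed values. The
$\sqrt{\ep}$ series is also known to behave poorly,\cite{sas} and the
three-dimensional Ising numbers above are only indicative. In addition, rare
regions lie outside perturbation theory. For $n=1$ they are expected to produce
activated scaling with linear defects and to smear the transition with planar
ones.\cite{vojta} In those two cases the perturbative FP can describe at most a
transient regime at weak disorder.

Equation~(\ref{univ}) does not require the solution of the FP equations. It could
be tested in simulations of the XY and Heisenberg models with linear defects, in
which $\nu_\perp$, $z_\perp$, and $\theta'$ can be measured separately.

\end{document}
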